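\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\I}{\mathrm i}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\alg}{\mathfrak A}
\newcommand{\pol}{\mathfrak P}
\newcommand{\reg}{\mathcal R}
\newcommand{\cpt}{\mathcal K}
\newcommand{\Ed}{\mathcal E}
\newcommand{\Ve}{\mathcal V}
\newcommand{\Hi}{\mathcal H}
\newcommand{\proj}{\mathbb P}
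\newcommand{\cl}{\mathrm{cl}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\dist}{dist}

\title{Loop Quantization and Symmetry:\\ Dynamics and the Bounce in Infinite Volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive the dynamics of loop quantum cosmology from that of loop quantum gravity on a cubic graph. The estimates are uniform in the size of the graph and include the infinite one. The Hamiltonian may be Thiemann's Lorentzian operator, or any other symmetric graph-preserving operator built locally from holonomies, fluxes and volumes. The small parameter $\hbar$ is the inverse of the typical spin. Spins are cut off at an arbitrarily high power of $1/\hbar$; on tori of polynomial size the cutoff can be removed.

We construct states that solve the Gau\ss\ constraint exactly and are invariant under all translations and rotations of the graph. We prove that, on every bounded time interval, every local observable follows the effective cosmological trajectory with fluctuations of order $\sqrt\hbar$. In particular, these states of the full theory undergo the big bounce. As a consequence, the Hilbert space of loop quantum cosmology embeds isometrically into the symmetric vectors of the full theory, and the embedding intertwines the time-evolved observables up to order $\sqrt\hbar$. No embedding achieves a better order.
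\end{abstract}

\section{Introduction}

Most of what loop quantization says about the early universe has been obtained after a reduction to homogeneous and isotropic fields. The best known outcome is that the big bang is replaced by a bounce \cite{APS}. Whether this is a property of loop quantum gravity (LQG), or only of loop quantum cosmology (LQC), depends on how the two theories are related. Bojowald and Kastrup \cite{BK} proposed to view the states of the reduced theory as symmetric states of the full one. For the isotropic model, the kinematical side of this proposal is well understood. The standard configuration space does not embed into that of LQG \cite{BF}. Fleischhack \cite{F} determined the one that does, namely $\R\sqcup\R_{\mathrm{Bohr}}$. Engle \cite{E} used it to embed the states, and invariance singles out the usual Hilbert space \cite{EHT}. The symmetric states obtained in this way are distributions, however, and these results do not say how they evolve.

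For the dynamics, the common strategy is to work on a cubic graph, to use matter as a clock \cite{AQG1,GT}, and to proceed in three steps:
\begin{enumerate}
\item Choose states peaked at homogeneous isotropic data, and compute the expectation value of the full Hamiltonian. This gives an effective Hamiltonian \cite{AC,DL}.
\item Show that the classical flow on the graph preserves the homogeneous isotropic data, and that on them it is generated by the effective Hamiltonian \cite{HL,KL}.
\item Show that the quantum evolution of the full theory keeps the states peaked at this trajectory.
\end{enumerate}
The first two steps have been carried out. The third is the actual link between the two quantum theories. It is known as the effective dynamics conjecture; see \cite{KL} and \cite[Section V]{LRu}. It is supported by a stationary phase analysis of a path integral \cite{HL}, and it has been examined numerically in a one-vertex model \cite{Ma}. We know of no published proof.

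There are three obstacles. First, Thiemann's Hamiltonian contains commutators with the square root of an operator, divided by powers of $\hbar$. It is not semiclassical where the triad degenerates, and it is not known to be essentially self-adjoint. Second, a flat universe is infinite. A degenerate triad may be very unlikely at a given vertex, but it cannot be excluded at all vertices, and the speed at which its influence spreads is only bounded by a power of $1/\hbar$. Thus neither Hepp's theorem \cite{He} nor the results for infinite spin systems with smooth interactions \cite{FKL} apply. Third, physical states have to solve the Gau\ss\ constraint, which product coherent states do not.

We shall answer the following two questions:
\begin{itemize}
\item Does the full theory have symmetric states that follow the cosmological trajectory through the bounce, whatever the volume?
\item How accurately can LQC be embedded into LQG if the time evolution is to be respected?
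\end{itemize}
The answers are ``yes'' and ``up to order $\sqrt\hbar$, and no better''. They concern graph-preserving Hamiltonians, large spins and bounded time intervals. On graphs of more than polynomial size, the dynamics is defined with a spin cutoff. The reduced theory that emerges is the so-called $\mu_0$-scheme.

\medskip\noindent
Here is the plan of the paper.
\begin{itemize}
\item In Section \ref{sec:dyn} we define the observables, the Hamiltonians and their time evolution $\alpha_t$. We also recall the classical reduction, which assigns a function $O_\red$ to each observable $O$ and a flow $\varphi_t$ to each Hamiltonian.
\item In Section \ref{sec:prop} we prove the main estimate, Theorem \ref{thm:main}. If $\omega_z$ is peaked at the cosmological data $z$, then
\[
\omega_z\Bigl(\alpha_t\bigl(O-O_\red(\varphi_t z)\bigr)^{2k}\Bigr)\ \le\ C\,\hbar^{k}
\]
for every $k$, with $C$ independent of the size of the graph. The proof compares $\alpha_t$ with an auxiliary dynamics, for which gauge-invariant moments obey a closed system of inequalities. The two evolutions differ per vertex by less than any prescribed power of $\hbar$. This outweighs the volume of the Lieb--Robinson cone.
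\item In Section \ref{sec:states} we construct peaked states that are symmetric and solve the Gau\ss\ constraint, on finite and infinite graphs (Theorem \ref{thm:states}).
\item In Section \ref{sec:lqc} we apply these results to cosmology. We obtain the bounce for Thiemann's Hamiltonian (Theorem \ref{thm:bounce}) and the embedding of LQC into LQG (Theorem \ref{thm:embed}), and we show that its accuracy is optimal (Proposition \ref{prop:sharp}).
\end{itemize}
Readers who mainly want the cosmological consequences may pass from Section \ref{sec:dyn} and the statements of Theorems \ref{thm:main} and \ref{thm:states} directly to Section \ref{sec:lqc}.

\section{Dynamics on Cubic Graphs}\label{sec:dyn}

\subsection{Notations}

Throughout, $\hbar$ is the ratio of the Planck area to a reference area, so that spins are of order $1/\hbar$. Constant factors in the Hamiltonian are absorbed into the unit of time.

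\begin{notation}
We use the following symbols.
\begin{itemize}
\item $\tau_1,\tau_2,\tau_3$ is a basis of $\mathfrak{su}(2)\cong\R^3$ with $\tau_i\tau_k=-\frac14\delta_{ik}+\frac12\epsilon_{ikl}\tau_l$.
\item $\Gamma_N$ is the cubic graph with vertex set $(\Z/N\Z)^3$, or $\Z^3$ if $N=\infty$. The \emph{cubic group} is generated by its translations and proper rotations.
\item $a\in\{\pm1,\pm2,\pm3\}$ is a direction, identified with a unit vector, and $\tau_{-a}:=-\tau_a$.
\item $e=(v,a)$ is the edge from $v$ to $v+a$, and $\bar e$ is its inverse. Each unoriented edge carries the Hilbert space $L^2(SU(2))$.
\item $h_e=h_{\bar e}^{-1}$ is the holonomy, and
$h_{v,aa'}:=h_{(v,a)}h_{(v+a,a')}h_{(v+a+a',-a)}h_{(v+a',-a')}$ is the holonomy around a plaquette. Gauge transformations act by $h_{(v,a)}\mapsto g_vh_{(v,a)}g_{v+a}^{-1}$.
\item $P_e$ is the flux. Its component $P_e^i$ is $-\I\hbar$ times the derivative along $h_e\mapsto\e^{s\tau_i}h_e$. The spin $j_e$ is given by $P_e^2=\hbar^2j_e(j_e+1)$.
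\item $V_v:=|Q_v|^{1/2}$ is the Ashtekar--Lewandowski volume \cite{AL}, where
\[
Q_v:=\tfrac18\det\bigl(P_{(v,1)}-P_{(v,-1)},\ P_{(v,2)}-P_{(v,-2)},\ P_{(v,3)}-P_{(v,-3)}\bigr).
\]
\end{itemize}
\end{notation}

\subsection{Observables and Hamiltonians}

Let $\pol$ be the $*$-algebra generated over $\C[\hbar]$ by the entries of all $h_e$ and $P_e$. We call its elements polynomials. It is a free $\C[\hbar]$-module. The quotient $\pol/\hbar\pol$ is the commutative algebra of polynomial functions on the classical phase space, which has one copy of $T^*SU(2)$ per edge. Hence the \emph{bracket} $\frac1{\I\hbar}[\cdot,\cdot]$ preserves $\pol$. It induces the Poisson bracket, with $\{h_e,P_e^i\}=\tau_ih_e$.

\begin{definition}\leavevmode
\begin{itemize}
\item An \emph{expression} $X$ is formed from polynomials and the operators $V_v$ by finitely many sums, products and brackets. Its \emph{symbol} $X_\cl$ is formed in the same way from the classical functions, using Poisson brackets. It is smooth where all $Q_v$ are positive.
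\item An expression is \emph{invariant} if it is gauge invariant and remains so when each $V_v$ is replaced by an arbitrary polynomial in $Q_v$. This holds whenever all $SU(2)$ indices are contracted.
\item An \emph{observable} is an expression $\frac12(X+X^*)$ with $X$ invariant.
\item A \emph{Hamiltonian} is the formal sum $H=\sum_vH_v$ of the translates of an observable $H_0$, such that $H_0$ and its symbol are invariant under the rotations about the origin.
\end{itemize}
\end{definition}

Expressions act on vectors of finite spin. Each involves finitely many edges, its \emph{support}, and changes each spin by a bounded amount. A polynomial, or $V_v$, is bounded uniformly in $\hbar$ on vectors for which $\hbar j_e$ is bounded on its support.

\begin{example}\label{ex:thiemann}
Put $\nabla_eX:=\frac1{\I\hbar}[h_e,X]\,h_e^{-1}$. With sums over all triples of directions, let
\begin{align*}
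H^E_v&:=-\frac12\sum\det(a,a',a'')\,\tr\bigl(h_{v,aa'}\,\nabla_{(v,a'')}V_v\bigr),
\qquad K:=\sum_{v,v'}\frac1{\I\hbar}[H^E_v,V_{v'}],\\
H^L_v&:=-\sum\det(a,a',a'')\,\tr\bigl(\nabla_{(v,a)}K\;\nabla_{(v,a')}K\;\nabla_{(v,a'')}V_v\bigr).
\end{align*}
Only finitely many terms of $K$ contribute to $\nabla_eK$. \emph{Thiemann's Hamiltonian} \cite{Th}, in its graph-preserving form \cite{AQG1}, is obtained by taking for $H_v$ the symmetric part of
$H^E_v-(1+\gamma^{-2})H_v^L$. Here $\gamma>0$ is the Immirzi parameter. If Gaussian dust is the reference system, $H$ is the physical Hamiltonian, and only the Gau\ss\ constraint remains to be imposed \cite{GT}.
\end{example}

\subsection{Time Evolution}

Fix a number $m\ge2$, as large as one likes, and let the spin cutoff $J$ satisfy
\begin{equation}\label{eq:J}
\hbar^{-2}\le J\le\hbar^{-m}.
\end{equation}
Let $\alg$ be the $C^*$-tensor product, over all edges, of the full matrix algebras of the subspaces $j_e\le J$. The compression of an expression $X$ is a local element $X^J\in\alg$. By \eqref{eq:J}, its norm is bounded by a power of $1/\hbar$.

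For a finite set $\mathcal B$ of vertices, let $\alpha_t^{\mathcal B}$ be the Heisenberg evolution generated by $\hbar^{-1}\sum_{v\in\mathcal B}H_v^J$. We use the following standard facts \cite{LR}, \cite[Section 3]{NSY}. If $\lambda\ge\hbar^{-1}\|H_0^J\|$, then local elements $A,A'\in\alg$ satisfy
\begin{equation}\label{eq:LR}
\bigl\|[\alpha^{\mathcal B}_t(A),A']\bigr\|\le C\,\|A\|\,\|A'\|\,\e^{C\lambda|t|-\dist(A,A')} .
\end{equation}
Here $\dist$ is the distance of the supports, and $C$ depends only on the sizes of the supports and on the range of $H_0$. As $\mathcal B$ exhausts the graph, $\alpha_t^{\mathcal B}(A)$ converges in norm. The limit defines the \emph{time evolution} $\alpha_t$. Likewise, a bounded finite-range interaction that depends continuously on time generates an evolution of $\alg$.

\subsection{Cosmological Sector}

For $z=(c,p)\in Z:=(\R/4\pi\Z)\times\R$, let $\sigma(z)$ be the phase space point
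\[
h_{(v,a)}=\e^{c\tau_a},\qquad P_{(v,a)}=p\,\tau_a .
\]
There, $Q_v=p^3$. For $p>0$ we put $X_\red:=X_\cl\circ\sigma$, and we write $H_\red$ for $(H_0)_\red$. This is the phase space version of the restriction map of \cite{F}. The next lemma is the symmetry restriction of \cite{KL}.

\begin{lemma}\label{lem:restr}
Let $H$ be a Hamiltonian. For $p>0$, the Hamiltonian vector field of $H_\cl$ is tangent to $\sigma(Z)$, where it is given by
\begin{equation}\label{eq:red}
\dot c=\tfrac13\,\partial_pH_\red,\qquad\dot p=-\tfrac13\,\partial_cH_\red .
\end{equation}
The same holds for every gauge-invariant sum of local functions that is invariant under the cubic group.
\end{lemma}

\begin{proof}
By locality we may assume that $N$ is finite. Let each rotation act together with the constant gauge transformation given by a lift to $SU(2)$. At a fixed point of the resulting action, $h_{(v,a)}$ and $P_{(v,a)}$ do not depend on $v$, and they commute with $\e^{\pi\tau_a/2}$. Since the rotations permute the directions transitively, the fixed point set is $\sigma(Z)$. An invariant vector field is tangent to it. On $\sigma(Z)$, the symplectic form is $3N^3\,\dd c\wedge\dd p$, and $H_\cl$ equals $N^3H_\red$.
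\end{proof}

\begin{notation}
We fix a Hamiltonian $H$, an open set $\reg\subseteq\{p>0\}$ on which \eqref{eq:red} defines a complete flow $\varphi_t$, a compact set $\cpt\subseteq\reg$ and a time $T>0$. We always take $|t|\le T$.

Constants $C$ may depend on these data, on $m$, and on the expressions, orders and bounds appearing in the statement at hand. They never depend on $\hbar$, $N$, $J$, $t$, $z\in\cpt$, or on positions in the graph. We assume that $\hbar$ is small in terms of the same data, and that $N\le\infty$ is large compared with the supports of $H_0$ and of the observable considered.
\end{notation}

Uniformity in the positions will be automatic: each of our algebraic formulae involves a bounded number of translates of finitely many fixed elements.

\section{Propagation of Peaked States}\label{sec:prop}

We follow moments of fluctuation operators along the classical trajectory, in the spirit of \cite{He}. A state that solves the Gau\ss\ constraint is spread over a whole gauge orbit. Hence the fluctuation operators have to be gauge invariant.

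\subsection{Fluctuation Operators}

Let $\pol_\reg:=C^\infty(\reg)\otimes\pol$, with the algebraic tensor product. An element of $\pol_\reg$ becomes an operator once its coefficients are evaluated at some $z=(c,p)$. We say that it \emph{vanishes on the sector} if, for every $z\in\reg$, the symbol of that operator vanishes at $\sigma(z)$.

Let $R_v$ be the $3\times3$ matrix with columns $p^{-1}P_{(v,a)}$, $a=1,2,3$. Let $k_{aa'}$ be the value of $h_{v,aa'}$ at $\sigma(z)$. For a $2\times2$ matrix $q$, let $R_v[q]$ be obtained by applying $R_v$ to the traceless part of $q$ and keeping the scalar part.

\begin{definition}
The \emph{fluctuation operators} $\eta\in\pol_\reg$ are the entries of
\begin{gather}
R_v^TR_v-1,\qquad\det R_v-1,\label{eq:eta1}\\
R_v^T\Ad(h_{(v,a)})\,R_{v+a}-\Ad(\e^{c\tau_a}),\label{eq:eta2}\\
\tfrac12\tr\bigl(h_{v,aa'}\,R_v[k_{aa'}^{-1}]\bigr)-1,\label{eq:eta3}
\end{gather}
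for all vertices $v$ and all $a\neq a'$ in $\{1,2,3\}$, with the factors ordered as written.

A product of $l$ fluctuation operators, $s$ factors $\hbar$ and further elements of $\pol_\reg$, in any order, has weight $l+2s$. An element has \emph{weight at least} $k$ if it is a sum of products of weight at least $k$.
\end{definition}

The fluctuation operators are gauge invariant and vanish on the sector. Conversely, we have

\begin{lemma}\label{lem:div}
Every gauge-invariant element of $\pol_\reg$ that vanishes on the sector has weight at least $1$.
\end{lemma}

The proof is in Appendix \ref{app:div}.

\begin{definition}
A state $\omega$ of $\alg$ is \emph{$\Lambda$-bounded} if $\hbar j_e\le\Lambda$ holds with probability one for every edge. The cutoff $J$ is invisible in such a state, and we write $\|X\|_\omega:=\omega(X^*X)^{1/2}$ also for expressions $X$. Put
\[
\mu_k(\omega,z):=\max_{0\le l\le k}\ \sup\ \hbar^{-l/2}\,\|\eta_1\cdots\eta_l\|_\omega ,
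\]
where the supremum runs over all fluctuation operators $\eta_1,\dots,\eta_l$, evaluated at $z$.

A family of states $\omega_z$, depending on $z\in\cpt$ and on $\hbar,N,J$, is \emph{peaked} if there is a $\Lambda$ for which all of them are $\Lambda$-bounded, and if $\mu_k(\omega_z,z)$ is bounded for each $k$.
\end{definition}

In the next two lemmas, $\omega$ is a $\Lambda$-bounded state, $z$ ranges over a compact subset of $\reg$, and $\mu_k:=\mu_k(\omega,z)$. Note that $1\le\mu_k\le C\hbar^{-k/2}$.

\begin{lemma}\label{lem:weight}
If $X$ has weight at least $k$, then $\|X\|_\omega\le C\hbar^{k/2}\mu_k$.
\end{lemma}

\begin{proof}
In each product, move the factors other than fluctuation operators to the left. Every commutator removes one fluctuation operator and produces a factor $\hbar$, so the weight does not decrease. We end up with terms $\hbar^sB\,\eta_1\cdots\eta_l$ with $B\in\pol_\reg$ and $l+2s\ge k$. Absorbing surplus factors into $B$, we may assume $l\le k$. As $B$ acts on vectors of bounded $\hbar j$, such a term has norm at most $C\hbar^{s+l/2}\mu_k$.
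\end{proof}

\subsection{Polynomial Approximation}

We expand the volume as in \cite{AQG3}. Let
\[
V_v^{(M)}:=\sum_{n=0}^M\binom{1/2}{n}\,p^{3/2-3n}\,(Q_v-p^3)^n .
\]
For an expression $X$, let $X^{(M)}\in\pol_\reg$ be obtained by replacing each $V_v$ with $V_v^{(M)}$. If $X$ is an observable, then $X^{(M)}$ is symmetric and gauge invariant.

\begin{lemma}\label{lem:taylor}
Let $X$ be an expression containing $d$ brackets, and let $M>d$. Then the symbols of $X$ and $X^{(M)}$ agree to first order at $\sigma(z)$, and
\[
\|X-X^{(M)}\|_\omega\le C\hbar^{(M+1)/2-d}\,\mu_{M+1}.
\]
\end{lemma}

\begin{proof}
The symbols of $V_v$ and $V_v^{(M)}$ agree to order $M$ at $\sigma(z)$, and each Poisson bracket costs one order. This gives the first claim.

For the second, write out the brackets and replace the factors $V_v$ one at a time, starting from the right. Then $X-X^{(M)}$ is $\hbar^{-d}$ times a sum of terms $A\,(V_v-V_v^{(M)})\,B$. Here $B\in\pol_\reg$, while $A$ is a product of polynomials and volumes, hence bounded on the vectors concerned. For all real $x$, the function $|x|^{1/2}$ differs from its Taylor polynomial of order $M$ at $p^3$ by at most $C|x-p^3|^{M+1}$. By the spectral theorem, the term therefore has norm at most $C\|(Q_v-p^3)^{M+1}B\|_\omega$. Now apply Lemmas \ref{lem:div} and \ref{lem:weight}.
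\end{proof}

\subsection{Auxiliary Dynamics}

Let $(\omega_z)$ be a peaked family with spin bound $\Lambda$, and write $z_t:=\varphi_tz$. Choose $\Lambda_0\ge\Lambda$ such that $\Lambda_0\ge p+2$ along all trajectories considered. Let $\chi$ be a smooth real function with $\chi=1$ on $[0,\Lambda_0]$ and $\chi=0$ on $[\Lambda_0+1,\infty)$. Let $d$ be the number of brackets in $H_0$. For $M>d$ we define
\[
\chi_v:=\prod_{e\in\operatorname{supp}H_v}\chi(\hbar j_e),\qquad
\widetilde H_v(t):=\chi_v\,H_v^{(M)}\,\chi_v,\qquad
D_v:=\widetilde H_v-H_v^{(M)},
\]
with coefficients evaluated at $z_t$. The $\widetilde H_v(t)$ are self-adjoint local elements of $\alg$ with $\|\widetilde H_v(t)\|\le C$. Let $\widetilde\omega_t$ be the evolution of $\omega_z$ under this interaction. Thus, for local $A$,
\[
\frac{\dd}{\dd t}\,\widetilde\omega_t(A)=\frac\I\hbar\sum_v\widetilde\omega_t\bigl([\widetilde H_v(t),A]\bigr).
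\]
All $\widetilde H_v$ commute with the projections onto $\hbar j_e\le\Lambda_0+1$. Hence $\widetilde\omega_t$ is $(\Lambda_0+1)$-bounded.

\begin{proposition}\label{prop:aux}
For all $k$, we have $\mu_k(\widetilde\omega_t,z_t)\le C$. Moreover,
\begin{equation}\label{eq:defect}
\|\widetilde H_v(t)-H_v\|_{\widetilde\omega_t}\le C\hbar^{(M+1)/2-d}.
\end{equation}
\end{proposition}

\begin{proof}
We write $\|\cdot\|_t$ for $\|\cdot\|_{\widetilde\omega_t}$ and $\mu_k(t)$ for $\mu_k(\widetilde\omega_t,z_t)$. Let $X=\eta_1\cdots\eta_l$ with $l\le k$.

\emph{The polynomial part.} Let $\delta$ be the vector field \eqref{eq:red}, acting on the coefficients in $\pol_\reg$. Consider the derivation
\[
\mathcal LX:=\delta X+\sum_v\frac1{\I\hbar}\,[X,H_v^{(M)}].
\]
For a fluctuation operator $\eta$, the element $\mathcal L\eta$ is gauge invariant. By Lemmas \ref{lem:taylor} and \ref{lem:restr}, the value of its symbol at $\sigma(z_t)$ is the total time derivative of $\eta_\cl(\sigma(z_t))$, with coefficients evaluated at $z_t$. This function vanishes identically. So $\mathcal L\eta$ has weight at least $1$ by Lemma \ref{lem:div}, and $\mathcal LX$ has weight at least $l$. Lemma \ref{lem:weight} gives
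\begin{equation}\label{eq:LX}
\|\mathcal LX\|_t\le C\hbar^{l/2}\mu_k(t).
\end{equation}

\emph{The cutoff.} Let $\Theta_e$ be the projection onto $\hbar j_e\ge\Lambda_0-1$. On its range, $P_e^2-p^2\ge1$. As $P_e^2-p^2$ has weight at least $1$, we obtain for every $n$
\begin{equation}\label{eq:theta}
\|\Theta_e\|_t\le\|(P_e^2-p^2)^n\|_t\le C\hbar^{n/2}\mu_n(t).
\end{equation}
Both $D_v$ and $[X,D_v]$ vanish on the common kernel of the $\Theta_e$, $e\in\operatorname{supp}H_v$, because all operators involved change $\hbar j_e$ by $O(\hbar)$ only.

Next, split $X$ into its finitely many components that shift the spins by definite amounts. This shows that $[X,\chi_v]=O(\hbar)$ on vectors of bounded $\hbar j$. The same bound holds for $[X,H_v^{(M)}]$, hence for $[X,D_v]$. Together with \eqref{eq:theta}, this yields
\begin{equation}\label{eq:DX}
\hbar^{-1}\|[X,D_v]\|_t\le C\sum_{e\in\operatorname{supp}H_v}\|\Theta_e\|_t\le C\hbar^{l/2}\mu_k(t).
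\end{equation}
Only a bounded number of vertices $v$ give a nonzero commutator.

\emph{The Gronwall argument.} We have
\[
\frac{\dd}{\dd t}\|X\|_t^2=2\operatorname{Re}\,\widetilde\omega_t\Bigl(X^*\Bigl(\mathcal LX+\sum_v\frac1{\I\hbar}[X,D_v]\Bigr)\Bigr).
\]
By \eqref{eq:LX}, \eqref{eq:DX} and the Cauchy--Schwarz inequality, the modulus of this is at most $C\hbar^l\mu_k(t)^2$. Integrate, divide by $\hbar^l$ and take the supremum over $X$. The result is
\[
\mu_k(t)^2\le\mu_k(0)^2+C\,\Bigl|\int_0^t\mu_k(s)^2\,\dd s\Bigr| ,
\]
so $\mu_k(t)$ is bounded.

Finally, $\widetilde H_v-H_v=D_v+(H_v^{(M)}-H_v)$ and $\|D_v\|_t\le C\sum_e\|\Theta_e\|_t$. Hence \eqref{eq:defect} follows from \eqref{eq:theta} and Lemma \ref{lem:taylor}.
\end{proof}

\subsection{Comparison of the Two Evolutions}

\begin{proposition}\label{prop:compare}
For every $n$ there is an $M$ such that
\[
\bigl|\omega_z(\alpha_t(A))-\widetilde\omega_t(A)\bigr|\le C\hbar^n\|A\|
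\]
for all $A\in\alg$ with a given finite support.
\end{proposition}

\begin{proof}
There is an exponent $m_1$, independent of $M$, such that $\lambda:=\hbar^{-m_1}$ bounds both $\hbar^{-1}\|H_v^J\|$ and $\hbar^{-1}\|\widetilde H_v\|$ for small $\hbar$. Put $\rho:=\lambda/\hbar$. Let $\mathcal B$ be a finite set containing all vertices within distance $\rho$ of the support of $A$. The element $A_s:=\alpha^{\mathcal B}_{t-s}(A)$ is local, and
\[
\frac{\dd}{\dd s}\,\widetilde\omega_s(A_s)=\frac\I\hbar\sum_v\widetilde\omega_s\bigl([\widetilde H_v(s)-1_{\mathcal B}(v)H_v^J,\ A_s]\bigr).
\]
At most $C\rho^3$ vertices lie within distance $\rho$. For each of them, $\widetilde H_v-H_v^J$ is self-adjoint. So the Cauchy--Schwarz inequality and \eqref{eq:defect} bound its contribution by $C\hbar^{(M+1)/2-d-1}\|A\|$.

By \eqref{eq:LR}, all other vertices together contribute at most
\[
C\lambda\,\|A\|\sum_{r\ge\rho}r^2\,\e^{C\lambda T-r}.
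\]
This is smaller than any power of $\hbar$ times $\|A\|$. Now choose $M$ such that $(M+1)/2-d-1\ge n+3(m_1+1)$, integrate from $0$ to $t$, and let $\mathcal B$ exhaust the graph.
\end{proof}

We can now state the main estimate.

\begin{theorem}\label{thm:main}
Let $(\omega_z)$ be a peaked family, $O$ an observable and $k\in\N$. Then
\[
\omega_z\Bigl(\alpha_t\bigl(O^J-O_\red(\varphi_tz)\bigr)^{2k}\Bigr)\le C\hbar^k
\]
for all $z\in\cpt$ and $|t|\le T$. The constant is uniform in the size $N\le\infty$ of the graph and in the cutoff \eqref{eq:J}.
\end{theorem}

\begin{proof}
The norm of $A:=(O^J-O_\red(z_t))^{2k}$ is bounded by a power of $1/\hbar$. By Proposition \ref{prop:compare}, it suffices to bound
\[
\widetilde\omega_t(A)=\|(O-O_\red(z_t))^k\|^2_{\widetilde\omega_t}
\]
for some large $M$. All moments $\mu_n(\widetilde\omega_t,z_t)$ are bounded by Proposition \ref{prop:aux}. So we may apply Lemma \ref{lem:taylor} to the powers of $O$ and replace $O$ by $O^{(M')}$, with $M'$ large. The element $O^{(M')}-O_\red$ is gauge invariant and vanishes on the sector. Its $k$-th power thus has weight at least $k$, and Lemma \ref{lem:weight} completes the proof.
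\end{proof}

On graphs of polynomial size, the cutoff in the dynamics can be dropped.

\begin{corollary}\label{cor:nocut}
Let $N\le\hbar^{-m}$, and let the unit vectors $\Psi_z$ define a peaked family. Let $\widehat H$ be any self-adjoint extension of $\sum_vH_v$ from the vectors of finite spin. Then, for every $n$,
\[
\bigl\|\e^{-\I t\widehat H/\hbar}\Psi_z-\e^{-\I t\sum_vH_v^J/\hbar}\Psi_z\bigr\|\le C\hbar^n .
\]
In particular, the estimate of Theorem \ref{thm:main} holds for $O^J$ in the states $\e^{-\I t\widehat H/\hbar}\Psi_z$.
\end{corollary}

\begin{proof}
The auxiliary evolution of $\Psi_z$ has finite spin, so it lies in the domain of $\widehat H$. By Duhamel's formula and \eqref{eq:defect}, it differs from either vector by at most $CN^3\hbar^{(M+1)/2-d-1}$. Take $M$ large.
\end{proof}

\section{Symmetric Solutions of the Gau\ss\ Constraint}\label{sec:states}

We start from the basis states of quantum-reduced loop gravity \cite{AC} and project them onto coherent intertwiners \cite{LS}. We normalize each intertwiner separately. This choice decouples distant vertices, and it is what makes the estimates independent of the volume.

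\subsection{Construction}

Let $N$ be finite. The matrix $\pi_a:=\frac12-\I\tau_a$ projects onto the eigenline of $\tau_a$ with eigenvalue $\frac\I2$. For $e=(v,a)$ put $u_e:=\tr(\pi_ah_e)$. Then $u_{\bar e}=u_e$, and $u_e=\e^{\I c/2}$ at $\sigma(z)$. The vectors
\[
|j\rangle:=\prod_e\sqrt{2j_e+1}\;u_e^{2j_e}
\]
are orthonormal. The spin-$j_e$ subspace of an edge is the tensor product of two representation spaces, one for each half-edge. In this decomposition, $|j\rangle$ is a product of highest weight vectors.

Let $\proj_v$ be the average over the gauge transformations at $v$, and let $\proj:=\prod_v\proj_v$. Write $g=g_0+2\sum_{a=1}^3g_a\tau_a$ and $g_{-a}:=-g_a$, so that $\tr(\pi_ag)=g_0+\I g_a$. The vertex $v$ contributes to $\|\proj|j\rangle\|^2$ the factor
\[
\int_{SU(2)}\prod_a(g_0+\I g_a)^{2j_{(v,a)}}\,\dd g .
\]
This vanishes unless $j$ is \emph{even} at $v$, by which we mean $\sum_aj_{(v,a)}\in\Z$. In the even case it equals
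\begin{equation}\label{eq:zeta}
\zeta_v:=2\int_{g_0>0}\prod_a(g_0+\I g_a)^{2j_{(v,a)}}\,\dd g .
\end{equation}
Formula \eqref{eq:zeta} makes sense for arbitrary positive real $j$. We use the variables
\[
x_e:=\frac{j_e-p/\hbar}{L},\qquad L:=\lceil\hbar^{-1/2}\rceil .
\]

\begin{lemma}\label{lem:zeta}
For $x\in[-1,1]^6$, we have $\zeta_v>0$. The function $(L^3\zeta_v)^{-1/2}$ and each of its $x$-derivatives are bounded there, uniformly in $\hbar$ and $z\in\cpt$.
\end{lemma}

This is Laplace's method; see Appendix \ref{app:zeta}. Now fix a real function $w\in C_c^\infty((-1,1))$ with $\sum_{n\in\Z}w(x+n)^2\equiv1$. Then $\int w^2=1$, and
\begin{equation}\label{eq:parity}
\sum_{j_e\in\Z}w(x_e)^2=\sum_{j_e\in\Z+\frac12}w(x_e)^2=L .
\end{equation}

\begin{definition}
We let $\Psi_z$ be the unit vector proportional to
\[
\sum_j\ \prod_ew(x_e)\,\e^{-\I cj_e}\ \prod_v\zeta_v^{-1/2}\ \proj|j\rangle .
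\]
\end{definition}

This vector is gauge invariant, and it is $\Lambda$-bounded for some fixed $\Lambda$. It is invariant under the cubic group, which permutes the $u_e$ up to constant gauge transformations.

\subsection{Moment Estimates}

Let $\Ed$ be the set of edges of a bounded number of unit cubes, and let $\Ve$ be the set of their vertices. For $e=(v,a)\in\Ed$, consider $h_e$ in an eigenbasis of $\tau_a$. Its diagonal entries are $u_e$ and $\bar u_e$. Its off-diagonal entries have modulus $(1-|u_e|^2)^{1/2}$. Put $y_e:=\e^{-\I c/2}u_e$.

Let $\mathcal S^l$ consist of the sums of a bounded number of functions of the form
\begin{equation}\label{eq:S}
\hbar^{(l-r)/2}\,\beta_1\cdots\beta_r\sum_jF(x)\prod_{e\in\Ed}y_e^{2j_e}.
\end{equation}
Here the $\beta_i$ are a bounded number of off-diagonal entries of the $h_e$, $e\in\Ed$. The function $F$ ranges over a bounded subset of $C_c^\infty(\R^\Ed)$. Put $\kappa:=(\hbar L)^{|\Ed|}$.

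\begin{lemma}\label{lem:S}
Every $\phi\in\mathcal S^l$ satisfies $\|\phi\|^2\le C\kappa\hbar^l$. A polynomial supported in $\Ed$ whose symbol vanishes at $\sigma(z)$ maps $\mathcal S^l$ into $\mathcal S^{l+1}$.
\end{lemma}

\begin{proof}
The substitution $h_e\mapsto\e^{s\tau_a}h_e\e^{s\tau_a}$ multiplies $u_e$ by $\e^{\I s}$ and fixes the off-diagonal entries. Hence the terms of \eqref{eq:S} with different $j$ are orthogonal. As $|u_e|^2$ is uniformly distributed on $[0,1]$, we have
\[
\int(1-|u_e|^2)^{n}\,|u_e|^{4j}\,\dd h_e=\frac{n!\,(2j)!}{(n+2j+1)!}\le C\hbar^{n+1}
\]
for the spins that occur. There are $O(L^{|\Ed|})$ terms, which gives the first claim.

Clearly $\mathcal S^{l+1}\subseteq\mathcal S^l$. For the second claim it therefore suffices to treat the entries of $h_e-\e^{c\tau_a}$ and of $P_e-p\tau_a$, with $a>0$.
\begin{itemize}
\item An off-diagonal entry raises $r$ by one.
\item Multiplication by $y_e^{\pm1}-1$ replaces $F$ by a difference with step $1/(2L)$, which is $O(\sqrt\hbar)$ in $C_c^\infty$. This also covers $\bar y_e-1$, since $\bar y_e=y_e^{-1}-(1-|u_e|^2)\,y_e^{-1}$.
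\item The operator $P_e^a-p$ multiplies each term by $\hbar Lx_e+O(\hbar)$.
\item A transversal component of $P_e$ is $\hbar$ times a derivation that exchanges diagonal and off-diagonal entries, up to constants. Acting on $y_e^{2j_e}$, it raises $r$ by one, multiplies $F$ by the bounded function $\hbar j_e$, and shifts it. Acting on some $\beta_i$, it lowers $r$ by one and produces a factor $\hbar y_e$ or $\hbar\bar y_e$.
\end{itemize}
In each case the result lies in $\mathcal S^{l+1}$.
\end{proof}

\begin{proposition}\label{prop:moments}
For all fluctuation operators $\eta_1,\dots,\eta_k$, evaluated at $z$, we have
\[
\|\eta_1\cdots\eta_k\Psi_z\|\le C\hbar^{k/2}.
\]
\end{proposition}

\begin{proof}
Put $X:=\eta_1\cdots\eta_k$, and choose $\Ed$ containing its support. Decompose $\Psi_z$ according to the spins outside $\Ed$. The operator $X$ preserves this orthogonal decomposition. So it suffices to prove the estimate for each nonzero component, after normalizing it.

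Once the outer spins are fixed, the Hilbert space is $L^2(SU(2)^\Ed)\otimes\Hi'\otimes\Hi''$. Here $\Hi'$ collects the outer half-edges at $\Ve$, and $\Hi''$ the remaining ones. The component has the form $\proj_\Ve(\Phi\otimes\phi')\otimes\phi''$. In this formula, $\proj_\Ve:=\prod_{v\in\Ve}\proj_v$, the vector $\phi'$ is a unit product of highest weight vectors, and
\[
\Phi=\sum_jF(x)\prod_{e\in\Ed}y_e^{2j_e},\qquad
F=\prod_{e\in\Ed}w(x_e)\sqrt{\hbar(2j_e+1)}\ \prod_{v\in\Ve}(L^3\zeta_v)^{-1/2}.
\]
By Lemma \ref{lem:zeta}, $\Phi\in\mathcal S^0$. At least one assignment of parities to $\Ed$ is even at all $v\in\Ve$. Hence \eqref{eq:parity} gives
\begin{equation}\label{eq:lower}
\|\proj_\Ve(\Phi\otimes\phi')\|^2=\hbar^{|\Ed|}L^{-3|\Ve|}\sum_{j\text{ even}}\ \prod_{e\in\Ed}w(x_e)^2\ \ge\ \kappa\,L^{-3|\Ve|}.
\end{equation}
By Lemma \ref{lem:S}, $\phi:=X\Phi$ lies in $\mathcal S^k$. Since $X$ commutes with $\proj_\Ve$,
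\begin{equation}\label{eq:upper}
\|X\proj_\Ve(\Phi\otimes\phi')\|^2\le\int_{SU(2)^\Ve}|\langle\phi,U_g\phi\rangle|\,\dd g ,
\end{equation}
where $U_g$ is the gauge action on $L^2(SU(2)^\Ed)$.

Let $\theta(g):=\max_v\|\Ad g_v-1\|$. At each vertex in $\Ve$, the set $\Ed$ contains edges in three independent directions. So there are $e=(v,a)\in\Ed$ and components $\xi,\xi'$ of $P_e-p\tau_a$ along suitable unit vectors such that
\[
\xi\,U_g-U_g\,\xi'=b\,U_g ,
\]
where $b$ is a number with $|b|\ge\theta(g)/C$. Iterating this identity $n$ times and using Lemma \ref{lem:S}, we find
\[
|b|^n\,|\langle\phi,U_g\phi\rangle|\le\sum_{i=0}^n\binom ni\|\xi^{n-i}\phi\|\,\|\xi'^{\,i}\phi\|\le C\kappa\,\hbar^{k+n/2}.
\]
Thus the integrand in \eqref{eq:upper} is at most $C\kappa\hbar^k(1+\theta(g)/\sqrt\hbar)^{-n}$. For $n>3|\Ve|$, the integral is at most $C\kappa\,\hbar^{k+3|\Ve|/2}$. Dividing by \eqref{eq:lower} gives the claim.
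\end{proof}

\subsection{Infinite Volume}

\begin{lemma}\label{lem:local}
The restriction of the state $\Psi_z$ to the edges of a fixed box does not depend on $N$, provided $N$ is large.
\end{lemma}

\begin{proof}
Let $\Ed$ be the edge set of the box. The restriction is a mixture of the restrictions of the normalized vectors $\proj_\Ve(\Phi\otimes\phi')$ above. These depend only on the spins of the edges that leave the box. So it remains to check that the joint law of those spins does not depend on $N$.

By \eqref{eq:parity}, the parities $2j_e\bmod2$ are uniformly distributed over the $\Z_2$-cycles of $\Gamma_N$. Given the parities, the spins are independent, with weights $w(x_e)^2/L$. The box and its complement are connected. Hence the parities of the edges leaving the box are uniformly distributed over all patterns with even sum.
\end{proof}

Let $\omega_z$ be the vector state of $\Psi_z$ if $N$ is finite. For $N=\infty$, let $\omega_z$ be the state with the local restrictions given by Lemma \ref{lem:local}. Altogether, we have proved

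\begin{theorem}\label{thm:states}
The states $\omega_z$, $z\in\cpt$, form a peaked family for $N\le\infty$, and they depend weak-$*$ continuously on $z$. They are invariant under the cubic group. They solve the Gau\ss\ constraint: $\omega_z(U_g)=1$ for every finitely supported gauge transformation $g$.
\end{theorem}

The last two properties are preserved by the time evolution of every Hamiltonian.

\section{Applications to Loop Quantum Cosmology}\label{sec:lqc}

\subsection{The Bounce}

In this subsection, $H$ is Thiemann's Hamiltonian from Example \ref{ex:thiemann}. Its reduction is known \cite{YDM,DL,KL}. We include the short computation to fix the constants.

\begin{lemma}\label{lem:DL}
We have $H_\red=-\sqrt p\,f(c)$ with
$f(c):=3\gamma^{-2}\sin^2c\,\bigl(1-(1+\gamma^2)\sin^2c\bigr)$.
\end{lemma}

\begin{proof}
Multiplying out $\e^{c\tau_1}\e^{c\tau_2}\e^{-c\tau_1}\e^{-c\tau_2}$ gives
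\begin{equation}\label{eq:plaq}
k_{12}=1-2\sin^4\tfrac c2+2\sin^2\tfrac c2\,\sin c\;(\tau_1-\tau_2)+\sin^2c\;\tau_3 .
\end{equation}
Moreover, $(\nabla_{(v,a)}V_v)_\red=\frac14\sqrt p\,\tau_a$. In $H_v^E$, and also in $H_v^L$, the $48$ nonzero terms have equal reductions. Since $\tr(k_{12}\tau_3)=-\frac12\sin^2c$, we get $(H^E_v)_\red=3\sqrt p\,\sin^2c$.

By Lemma \ref{lem:restr}, the total volume generates the flow $\dot c=\frac12\sqrt p$, $\dot p=0$. So the reduction of $K$ per vertex is $\frac32p\sin2c$. By the same lemma, $K$ generates $\dot c=\sin c\cos c$. This means $(\nabla_{(v,a)}K)_\red=\sin c\cos c\;\tau_a$. With $\tr(\tau_1\tau_2\tau_3)=-\frac14$, we obtain $(H_v^L)_\red=3\sqrt p\,\sin^2c\,\cos^2c$. The claim follows.
\end{proof}

Let $c_\infty:=\arcsin\,(1+\gamma^2)^{-1/2}$ and $\reg:=\{0<c<c_\infty,\ p>0\}$. On $\reg$, the conserved quantity $E:=\sqrt p\,f(c)$ is positive. It is the dust mass per vertex. The equations \eqref{eq:red} read
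\[
\dot c=-\frac E{6p},\qquad\frac{\dd}{\dd t}\sqrt p=\frac{f'(c)}6 .
\]
The function $f$ vanishes at $0$ and $c_\infty$. In between it has a single critical point, with value $3/(4\gamma^2(1+\gamma^2))$. Hence $\sqrt p$ is bounded below and grows at most linearly, so the flow on $\reg$ is complete. Along each trajectory, $c$ decreases from $c_\infty$ to $0$. Accordingly, $p$ decreases from infinity to a positive minimum and then increases to infinity. Theorems \ref{thm:main} and \ref{thm:states} now give

\begin{theorem}\label{thm:bounce}
Let $H$ be Thiemann's Hamiltonian on $\Gamma_N$, $N\le\infty$, with a cutoff as in \eqref{eq:J}. Let $\cpt\subseteq\reg$ be compact and $T>0$. For $z\in\cpt$, write $\varphi_tz=(c(t),p(t))$. The states $\omega_z\circ\alpha_t$ are invariant under the cubic group and solve the Gau\ss\ constraint. For all vertices $v$ and all $|t|\le T$, they satisfy
\[
\omega_z\Bigl(\alpha_t\bigl(V_v^J-p(t)^{3/2}\bigr)^2\Bigr)\le C\hbar ,
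\]
with $C$ independent of $N$ and $J$. The function $p(t)^{3/2}$ contracts, bounces once at the value $\bigl(\frac43\gamma^2(1+\gamma^2)E\bigr)^3$, and then expands.
\end{theorem}

By Corollary \ref{cor:nocut}, the estimate also holds for the evolution without cutoff if $N\le\hbar^{-m}$, whichever self-adjoint extension is chosen.

\begin{remark}
If $\Gamma_\infty$ is placed in $\R^3$, one may average over its position and orientation, since these range over a compact space. The resulting mixture is invariant under the full Euclidean group. Its expected volume per unit coordinate volume is $p(t)^{3/2}+O(\sqrt\hbar)$.
\end{remark}

\subsection{Embedding of the Reduced Theory}

Let $H$ be a general Hamiltonian again. LQC refers to a fiducial cell, say of $n^3$ vertices. Then $[c,p]=\I\hbar_0$ with $\hbar_0:=\hbar/(3n^3)$. The Hilbert space $L^2(\R_{\mathrm{Bohr}})$ is the direct sum of the sectors
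\[
\Hi_{\mathrm{cosm}}:=\ell^2\bigl(\varepsilon+\tfrac12\Z\bigr),\qquad0\le\varepsilon<\tfrac12 .
\]
All operators below preserve each sector, so we fix one. The operator $\hat p$ is multiplication by $\hbar_0\nu$, where $\nu\in\varepsilon+\frac12\Z$. The function $\e^{\I c/2}$ is represented by the shift $(S\psi)(\nu)=\psi(\nu-\frac12)$.

The reduced Hamiltonian is a finite sum $H_\red=\sum_kH_{\red,k}(p)\,\e^{\I kc/2}$. Let $\widehat H_\red$ be any self-adjoint operator that acts as the symmetric part of $\sum_kH_{\red,k}(\hat p)S^k$ on sequences supported in a compact subset of $\{p>0\}$, for small $\hbar_0$. The LQC evolution is
\[
\mathsf U_t:=\e^{-\I tn^3\widehat H_\red/\hbar}=\e^{-\I t\widehat H_\red/(3\hbar_0)} .
\]
For $G=\sum_kG_k(p)\,\e^{\I kc/2}$ in $C_c^\infty(\reg)$, put
\[
\Op(G):=\sum_{|k|\le\hbar_0^{-1/2}}G_k(\hat p)\,S^k .
\]
Finally, define the wave packet transform
\[
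(\mathsf B\psi)(c,p):=(4\pi\sqrt{\hbar_0})^{-1/2}\sum_\nu w\Bigl(\frac{\hbar_0\nu-p}{\sqrt{\hbar_0}}\Bigr)\,\e^{\I(\nu-\varepsilon)c}\,\psi(\nu).
\]
By Parseval's identity, $\mathsf B:\Hi_{\mathrm{cosm}}\to L^2(Z)$ is an isometry. The next lemma is a form of Egorov's theorem.

\begin{lemma}\label{lem:egorov}
For $G\in C_c^\infty(\reg)$, we have
$\bigl\|\mathsf B\,\mathsf U_t^*\Op(G)\,\mathsf U_t-(G\circ\varphi_t)\,\mathsf B\bigr\|\le C\sqrt{\hbar_0}$.
\end{lemma}

\begin{proof}
The operator $\Op(G)$ is a finite matrix supported in a compact subset of $\{p>0\}$. Taylor's formula and the rapid decay of the $G_k$ give
\[
\frac1{\I\hbar_0}[\Op(G),\widehat H_\red]=\Op\bigl(\partial_cG\,\partial_pH_\red-\partial_pG\,\partial_cH_\red\bigr)+O(\hbar_0)
\]
in operator norm, uniformly on bounded subsets of $C_c^\infty(\reg)$. Hence the $s$-derivative of $\mathsf U_s^*\Op(G\circ\varphi_{t-s})\,\mathsf U_s$ is $O(\hbar_0)$. It follows that $\mathsf U_t^*\Op(G)\,\mathsf U_t=\Op(G\circ\varphi_t)+O(\hbar_0)$.

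Parseval's identity also gives
\[
\|\mathsf B\,G_k(\hat p)-G_k(p)\,\mathsf B\|\le\sqrt{\hbar_0}\,\|G_k'\|_\infty,\qquad
\|\mathsf BS^k-\e^{\I kc/2}\,\mathsf B\|\le\tfrac12|k|\sqrt{\hbar_0}\,\|w'\|_2 .
\]
Summing over $k$ yields $\|\mathsf B\Op(G)-G\,\mathsf B\|\le C\sqrt{\hbar_0}$. Apply this to $G\circ\varphi_t$.
\end{proof}

For $z\notin\cpt$, let $\omega_z$ be the Ashtekar--Lewandowski vacuum, in which all spins vanish. Let $(\Hi_z,\varrho_z,\Omega_z)$ be the GNS triple of $\omega_z$. Since $\alg$ is separable and $z\mapsto\omega_z$ is measurable, we can form
\[
(\Hi_{\mathrm{grav}},\varrho):=\int_Z^\oplus(\Hi_z,\varrho_z)\,\dd z .
\]
This representation of $\alg$ carries a unitary action of the cubic group. Let $1_\cpt$ be the projection onto the fibres over $\cpt$. It commutes with $\varrho(\alg)$.

For an observable $O$, choose $G\in C_c^\infty(\reg)$ that agrees with $O_\red$ on $\bigcup_{|t|\le T}\varphi_t(\cpt)$. We write
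\[
\widehat O_{\mathrm{cosm}}(t):=\mathsf U_t^*\Op(G)\,\mathsf U_t,\qquad
\widehat O_{\mathrm{grav}}(t):=\varrho(\alpha_t(O^J))
\]
for the corresponding Heisenberg operators of the two theories.

\begin{theorem}\label{thm:embed}
The map
\[
W:\Hi_{\mathrm{cosm}}\longrightarrow\Hi_{\mathrm{grav}},\qquad(W\psi)(z):=(\mathsf B\psi)(z)\,\Omega_z ,
\]
is a linear isometry with the following properties.
\begin{enumerate}
\item Its range consists of vectors that are invariant under the cubic group and under all finitely supported gauge transformations.
\item For every observable $O$ and all $|t|\le T$,
\[
\bigl\|1_\cpt\bigl(\widehat O_{\mathrm{grav}}(t)\,W-W\,\widehat O_{\mathrm{cosm}}(t)\bigr)\bigr\|\le C\sqrt\hbar .
\]
\item If $G'$ is smooth and supported in $\cpt$, then $\|(1-1_\cpt)\,W\Op(G')\|\le C\sqrt\hbar$.
\end{enumerate}
The constants are independent of the size $N\le\infty$ of the graph, of the cutoff \eqref{eq:J} and of the fiducial cell.
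\end{theorem}

\begin{proof}
The map $W$ is isometric because $\mathsf B$ is. The first claim follows from Theorem \ref{thm:states}. Let $G\circ\varphi_t$ act on $\Hi_{\mathrm{grav}}$ fibrewise by multiplication. By Theorem \ref{thm:main},
\[
\bigl\|1_\cpt\bigl(\widehat O_{\mathrm{grav}}(t)-G\circ\varphi_t\bigr)W\bigr\|
\le\sup_{z\in\cpt}\bigl\|\bigl(\varrho_z(\alpha_t(O^J))-O_\red(\varphi_tz)\bigr)\Omega_z\bigr\|\le C\sqrt\hbar .
\]
By Lemma \ref{lem:egorov}, $\|(G\circ\varphi_t)W-W\widehat O_{\mathrm{cosm}}(t)\|\le C\sqrt{\hbar_0}\le C\sqrt\hbar$. This proves the second claim. The third is Lemma \ref{lem:egorov} at $t=0$.
\end{proof}

The third item says that $1_\cpt$ discards essentially nothing of a cosmological state localized in $\cpt$.

\subsection{Optimality}

Within LQC, fluctuations can be made as small as one likes by enlarging the cell. One might hope for the same in Theorem \ref{thm:embed}. This is impossible, because the conditions for homogeneity do not commute; compare \cite{BEHM}.

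Let $e=(v,1)$ and $h_\square:=h_{v,12}$. Let $e'$ and $\square'$ be translates of $e$ and $\square$, far away from them and from each other. Consider the observables
\[
A_1:=P_e^2-P_{e'}^2,\qquad A_2:=\tr h_\square-\tr h_{\square'},\qquad A_3:=\frac1{\I\hbar}[\tr h_\square,P_e^2].
\]
The reductions of $A_1$ and $A_2$ vanish. By \eqref{eq:plaq}, that of $A_3$ is
\[
2p\tr(\tau_1k_{12})=-2p\sin^2\tfrac c2\,\sin c ,
\]
which is nonzero for $p>0$ and $0<c<\pi$.

\begin{proposition}\label{prop:sharp}
Let $\Psi$ be a unit vector in any representation of $\alg$, and suppose that $|\langle\Psi,A_3^J\Psi\rangle|\ge b$. Then
\[
\max\bigl(\|A_1^J\Psi\|,\ \|A_2^J\Psi\|\bigr)\ge\sqrt{b\hbar/2}\,.
\]
\end{proposition}

\begin{proof}
As $A_1$ commutes with the spins, we have $[A_2^J,A_1^J]=\I\hbar A_3^J$. Apply the uncertainty relation.
\end{proof}

Any embedding that approximately reproduces the value of $A_3$ thus fails to intertwine $A_1$ or $A_2$ by at least a constant times $\sqrt\hbar$. This holds for every graph size and every fiducial cell. So the order in Theorem \ref{thm:embed} is optimal, and so is that in Theorem \ref{thm:main}.

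\section{Conclusions}

For graph-preserving Hamiltonians and large spins, reduction and quantum evolution commute up to order $\sqrt\hbar$ in any volume, and not beyond this order. Several questions remain open.
\begin{itemize}
\item On the infinite graph, our dynamics carries a spin cutoff. Proposition \ref{prop:compare} shows that any two cutoffs in the range \eqref{eq:J} give the same local expectation values, up to errors smaller than every power of $\hbar$. We do not know whether the limit $J\to\infty$ exists at fixed $\hbar$.
\item Our constants grow with $T$. A description for all times would require an analysis of the stability of the inhomogeneous modes.
\item Proposition \ref{prop:sharp} concerns local observables. Averages over a large cell should be more accurate, and one would like to compare their fluctuations with those predicted by LQC.
\item The improved dynamics of LQC is expected to come from graph-changing Hamiltonians. These, and the regime of small spins, are not covered by our method.
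\end{itemize}

\appendix

\section{Division by Fluctuation Operators}\label{app:div}

\begin{proof}[Proof of Lemma \ref{lem:div}]
Let $X$ be gauge invariant and vanish on the sector. It suffices to show that $X_\cl$ lies in the ideal generated by the symbols of the fluctuation operators. Indeed, lifting the coefficients to $\pol_\reg$ then gives $X-\sum_iB_i\eta_i\in\hbar\pol_\reg$.

Classically, $P_{\bar e}=-\Ad(h_e^{-1})P_e$. Hence there is a box such that $X_\cl$ is a polynomial, with coefficients in $C^\infty(\reg)$, in the $R_v$ at its vertices and the $h_e$ along its edges. Let $\mathsf R$ be the ring of all such polynomials, modulo the relations \eqref{eq:eta1}--\eqref{eq:eta3} belonging to the box. We have to show that $X_\cl=0$ in $\mathsf R$.

The relations \eqref{eq:eta1} define the reduced algebraic group $SO_3$. So each $R_v$ gives a homomorphism $\C[SO_3]\to\mathsf R$. The ring $\C[SO_3]$ is the even part of $\C[SL_2]$, hence a direct summand of it as a module. Extending scalars from $\C[SO_3]$ to $\C[SL_2]$, once for each vertex, therefore gives a ring $\mathsf R'$ that contains $\mathsf R$. In this ring, $R_v=\Ad g_v$ for some $g_v\in SL_2(\mathsf R')$.

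Gauge invariance is a polynomial identity, so it holds for gauge transformations with values in $SL_2(\mathsf R')$. Transforming by $g^{-1}$, we may assume that $R_v=1$ for all $v$. By \eqref{eq:eta2}, the matrix $h_{(v,a)}\e^{-c\tau_a}$ then commutes with all $\tau_i$. Hence it is a scalar $s_{(v,a)}\in\mathsf R'$ with square $1$. By \eqref{eq:eta3}, the product of these scalars around every plaquette is $1$. As the box is simply connected, $s_{(v,a)}=s_vs_{v+a}$ for scalars $s_v$ with $s_v^2=1$.

A further gauge transformation by the $s_v$ brings all variables to their values at $\sigma(z)$. There, $X_\cl$ vanishes. Thus $X_\cl=0$ in $\mathsf R'$, and so in $\mathsf R$.
\end{proof}

\section{Norms of Coherent Intertwiners}\label{app:zeta}

\begin{proof}[Proof of Lemma \ref{lem:zeta}]
Write $j_a=p/\hbar+Lx_a$ for the six spins at $v$, and let $\vec g:=(g_1,g_2,g_3)$. On $g_0>0$, the Haar measure is $\dd^3\vec g/(2\pi^2g_0)$. The integrand of \eqref{eq:zeta} equals
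\[
\prod_{a=1}^3\bigl(1-|\vec g|^2+g_a^2\bigr)^{j_a+j_{-a}}\ \exp\Bigl(2\I L\,(x_a-x_{-a})\arctan\frac{g_a}{g_0}\Bigr).
\]
The substitution $\vec g\mapsto-\vec g$ shows that $\zeta_v$ is real. The modulus of the integrand is at most $\exp(-4|\vec g|^2\min_aj_a)$. Each derivative in $x_a$ multiplies it by $2L\log(g_0+\I g_a)$.

The region $|\vec g|\ge\frac12$ contributes an exponentially small amount, also after differentiation, because the powers dominate the logarithms. In the region $|\vec g|\le\frac12$, substitute $\vec g=s/L$. The additional factors are then $O(|s|)$, and the integrand is dominated by a Gaussian in $s$. Since $\hbar L^2\to1$, the function $L^3\zeta_v$ has bounded $x$-derivatives of every order and converges uniformly to
\[
\frac1{\pi^2}\int_{\R^3}\exp\Bigl(-4p|s|^2+2\I\sum_{a=1}^3(x_a-x_{-a})s_a\Bigr)\dd^3s
=\frac1{\pi^2}\Bigl(\frac\pi{4p}\Bigr)^{3/2}\exp\Bigl(-\sum_{a=1}^3\frac{(x_a-x_{-a})^2}{4p}\Bigr).
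\]
The limit is bounded below by a positive constant for $x\in[-1,1]^6$ and $z\in\cpt$. This proves the lemma.
\end{proof}

\end{document}
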